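\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\BP{\mathbb P}
\def\calB{\mathcal B}
\def\calC{\mathcal C}
\def\calE{\mathcal E}
\def\calK{\mathcal K}
\def\calL{\mathcal L}
\def\calO{\mathcal O}
\def\calQ{\mathcal Q}
\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}
\def\fm{\mathfrak m}
\def\om{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\coeff}{coeff}

\begin{document}

\title[Vassiliev invariants from the Kauffman polynomial of satellites]{
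Vassiliev invariants from the Kauffman polynomial of connected satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all sufficiently large $n$, the Vassiliev invariants of
order $n$ that come from the Kauffman polynomial of the connected satellites
of a knot. Modulo invariants of lower order, they span a space of dimension
$(n-2)\lfloor n/2\rfloor-2$. This is the Kauffman counterpart of a theorem on
the HOMFLY polynomial proved in \cite{CDV}. The proof combines a closed
formula for the $\fso_N$ weight system, obtained from Adams operations, with
a local study of a differential operator on the projective plane.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Knot polynomials of satellites}

Our aim is to count the Vassiliev invariants that the Kauffman polynomial
produces when it is applied to connected satellites. Let $F_K$ be the
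Dubrovnik form of the Kauffman polynomial of a knot $K$, equal to $1$ on the
unknot. Its specialization
$$
F_K\bigl(e^{(N-1)h/2},\,e^{h/2}-e^{-h/2}\bigr)=\sum_{n\ge0}v_{n,N}(K)\,h^n
$$
is the normalized quantum invariant of the vector representation of $\fso_N$
\cite{Tu}. The coefficient $v_{n,N}$ is a Vassiliev invariant of order at
most $n$. Its class modulo invariants of lower order is called its
{\em symbol}.

A knot $P$ in the solid torus defines a {\em connected satellite} operation
$K\mapsto P(K)$, and $K\mapsto v_{n,N}(P(K))$ again has order at most $n$.
Let $\calK_n$ be the span of the symbols of these invariants, over all $P$
and all $N\ge3$. The problem is to find $\dim\calK_n$.

\subsection{The Jones and HOMFLY polynomials}

The same question can be asked of any knot polynomial, and it has been
answered in two cases.
\begin{itemize}
\item[(a)]
For the Jones polynomial the dimension is $\lfloor n/2\rfloor$, by work of
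Melvin and Morton \cite{MM}.
\item[(b)]
For the HOMFLY polynomial, McDaniel and Rong \cite{MR} gave a quadratic upper
bound. Chmutov, Dasbach and Vaintrob \cite{CDV} recently proved that the
dimension is $\lceil (n-1)^2/4\rceil$.
\end{itemize}
The Kauffman analogue is raised in the outlook of \cite[Sec.~8]{CDV}. Without
satellites, the Kauffman polynomial gives a space of dimension $n-1$, as was
shown by Lieberum \cite{Li}.

\subsection{Open diagrams}

Let $\calB_{n,u}$ be the $\BQ$-vector space spanned by the open Jacobi
diagrams with $2n$ vertices, $u$ of them univalent (the {\em legs}), modulo
the AS and IHX relations. Throughout, every component of a diagram has a leg
and a trivalent vertex. Trees vanish, so $\calB_{n,u}=0$ for $u>n$. A symbol
of order $n$ is a linear form on $\bigoplus_u\calB_{n,u}$; see \cite{BN} or
\cite[Sec.~2]{CDV}.

Let $V$ be the vector representation of $\fso_N$, and give $\fso_N$ the form
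$\frac12\tr_V(\xi\eta)$. A diagram $D$ with $u$ legs defines an invariant
polynomial $f_D$ of degree $u$ on $\fso_N$. Regard it as an element of
$S(\fso_N)$, let $\beta:S(\fso_N)\to U(\fso_N)$ be the symmetrization map, and
put
$$
W_D(N)=\tr_V\beta(f_D)\,.
$$
This is a polynomial in $N$ of degree at most $n+1$. Up to a non-zero factor,
the symbol of $v_{n,N}$ is $D\mapsto W_D(N)$ \cite{BN,CDM}.

Since $F_K$ does not depend on the orientation of $K$, we may assume that $P$
has winding number $m\ge0$. Composing an invariant with $P$ then multiplies
its symbol by $m^u$ on $\calB_{n,u}$ \cite{KSA,MR}; see also
\cite[Sec.~2.4]{CDV}. Letting $m$ and $N$ vary, we obtain
\begin{equation}
\label{eq.sum}
\dim\calK_n=\sum_{u=1}^n\dim\,\{W_D : D\in\calB_{n,u}\}\,.
\end{equation}
We will see that $W_D=0$ for odd $u$, and that
$$
Q_D(N)=\frac{W_D(N)}{N(N-1)(N-2)}
$$
is a polynomial. It therefore suffices to find the spaces
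$\calQ_{n,k}=\{Q_D : D\in\calB_{n,2k}\}$ for $1\le k\le n/2$.

\subsection{Our results}

\begin{theorem}
\label{thm.1}
For all sufficiently large $n$,
$$
\dim\calK_n=(n-2)\left\lfloor\frac n2\right\rfloor-2\,.
$$
The right hand side is an upper bound for every $n\ge6$.
\end{theorem}

This follows from a description of each $\calQ_{n,k}$. Write
$\BQ[N]_{\le d}$ for the polynomials of degree at most $d$.

\begin{definition}
For $k\ge2$, let $U_{n,k}$ consist of the $Q\in\BQ[N]_{\le n-2}$ such that
\begin{equation}
\label{eq.rel}
Q(-2)=4^{k-1}(-4)^{n-2k}\,Q(3)\,.
\end{equation}
Let $U_{n,1}$ consist of the $Q\in\BQ[N]_{\le n-2}$ such that
$Q(N)/(N-2)^{n-2}$ takes a common value at $N=3,4,-2$ and a common value at
$N=5,-4$.
\end{definition}

Thus $\dim U_{n,k}=n-2$ for $k\ge2$, and $\dim U_{n,1}=n-4$ for $n\ge6$.

\begin{theorem}
\label{thm.2}
{\rm (a)} We have $\calQ_{n,k}\subseteq U_{n,k}$ for all $1\le k\le n/2$.
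\newline
{\rm (b)} Equality holds for all but finitely many such pairs $(n,k)$.
\end{theorem}

The conditions that define $U_{n,k}$ come from the isomorphisms
$\fso_3\cong\fsp_2$, $\fso_4\cong\fso_3\oplus\fso_3$ and
$\fso_5\cong\fsp_4$. Part (b) says that in high order the polynomials $Q_D$
satisfy no other condition.

The main case is $n=2k$. Let $\om_{2j}$ be the wheel with $2j$ legs. The
space $\calB_{2k,2k}$ is spanned by the disjoint unions
$\om_{2j_1}\cdots\om_{2j_s}$ with $j_1+\dots+j_s=k$.

\begin{theorem}
\label{thm.wheels}
For all sufficiently large $k$, we have $\calQ_{2k,k}=U_{2k,k}$.
\end{theorem}

\begin{remark}
Three ideas are taken from \cite{CDV}. They are the evaluation of wheels by
Adams operations, the passage to a subalgebra of a polynomial ring in three
variables, and the use of a conductor. Raising the order by vertex insertions
goes back to Vogel \cite{Vo} and Lieberum \cite{Li}. In \cite{CDV} the rank of
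the wheels is found from a conductor element, explicit complementary classes
and a finite calculation. We show instead that a relation among the wheels is
concentrated at finitely many points of $\BP^2$, and solve a differential
equation at each point. No machine computation is needed, but we do not
obtain the numerical thresholds in the three theorems.
\end{remark}

\subsection{A sample of polynomials}

\begin{example}
Proposition \ref{prop.formula} below gives
$$
Q_{\om_2}=2,\qquad Q_{\om_2^2}=\tfrac43(N-2)(2N-1),\qquad
Q_{\om_4}=\tfrac13(N^2-7N+22)\,.
$$
The last two satisfy $Q(-2)=4Q(3)$ and form a basis of $U_{4,2}$.
\end{example}

\begin{example}
For $k=3,4,5$ there are $3,5,7$ products of wheels, whereas $U_{2k,k}$ has
dimension $4,6,8$. So the formula of Theorem \ref{thm.1} fails for
$n=6,8,10$, and some restriction on $n$ is necessary.
\end{example}

\section{The $\fso_N$ weight system of an open diagram}

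\subsection{A binomial formula}

Put $p_j=\frac12\tr_V\xi^{2j}$. The state sum for $\fso_N=\Lambda^2V$ writes
$f_D$ as a universal polynomial in $N,p_1,p_2,\dots$ \cite{BN,CDM}. In
particular $f_D=0$ if $u$ is odd. The state sum is also valid, with
supertraces, when $V$ is purely odd. Hence at $N=-2r$ and
$p_j=-\frac12\tr\xi^{2j}$ the same polynomial computes $f_D$ for $\fsp_{2r}$
with the form $-\frac12\tr(\xi\eta)$.

Let $X,Y$ be variables and $B=X-Y$. Let $\bar f_D(N;X,Y)$ be the result of the
substitution
$$
p_j=X^j-Y^j\qquad(j\ge1)
$$
in $f_D$. If $D$ has $2k$ legs, then $\bar f_D$ is homogeneous of degree $k$
in $X,Y$ and divisible by $B$. On such polynomials define a $\BQ[N]$-linear
map $\calL_k$ by
\begin{equation}
\label{eq.L}
\calL_k(BX^aY^b)=2\binom{N+2a}{2k}=2\binom{1-N+2b}{2k},\qquad a+b=k-1\,.
\end{equation}

\begin{proposition}
\label{prop.formula}
If $D$ has $2k$ legs, then $W_D=\calL_k(\bar f_D)$.
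\end{proposition}

\begin{proof}
Both sides are polynomials in $N$, so we may fix $N=2r$ with $r>2k$. In the
usual orthonormal coordinates on the Cartan subalgebra,
$p_j=\sum_ix_i^{2j}$ and the weights of $V$ are $\pm e_i$. The central element
$\beta(f_D)$ acts on the module with highest weight $\lambda$ by
$\gamma(\lambda+\rho)$, where $\gamma$ is a polynomial in $p_1,\dots,p_k$
whose part of top degree is $f_D$. The trivial module gives $\gamma(\rho)=0$.

Let $\psi_m$ be the $m$-th Adams operation. Since
$\tr_{\psi_mV}\xi^{2k}=m^{2k}\tr_V\xi^{2k}$, polarization shows that the trace
of $\beta(f_D)$ on $\psi_mV$ is $m^{2k}W_D$. We decompose $\psi_mV$ by
multiplying its character by the Weyl denominator, as in the computation of
plethysm multiplicities in \cite[Lem.~2.1]{GV}. The product is the sum of the
Weyl alternants of $\rho+m\mu$ over the weights $\mu$ of $V$. With
$\pi(x)=\prod_{i<j}(x_i^2-x_j^2)$, Weyl's dimension formula now gives
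\begin{equation}
\label{eq.adams}
m^{2k}W_D=\sum_{\mu=\pm e_i}\frac{\pi(\rho+m\mu)}{\pi(\rho)}
\bigl(\gamma(\rho+m\mu)-\gamma(\rho)\bigr)\,.
\end{equation}

On the right hand side, treat the coordinates $\rho_i$ as indeterminates. Let
$R(s)=\prod_i(s^2-\rho_i^2)$ and
$$
\Gamma(s)=\frac{\gamma|_{p_j=p_j(\rho)+(s+m)^{2j}-s^{2j}}-\gamma(\rho)}
{(s+m)^2-s^2}\,.
$$
Then $\Gamma$ is a polynomial in $s,m,\rho$ of total degree at most $2k-2$.
The term $\mu=\pm e_i$ of Equation \eqref{eq.adams} is the residue at
$s=\pm\rho_i$ of
$$
2s\,\Gamma(s)\,\frac{R(s+m)}{R(s)}\,.
$$
So the sum is the coefficient of $s^{-1}$ in the expansion of this function
at infinity. It is a polynomial in $m,\rho$ of total degree at most $2k$. To
find its coefficient of $m^{2k}$ we may therefore set $\rho=0$ and replace
$\gamma$ by $f_D$. A term $BX^aY^b$ of $\bar f_D$ then contributes
$$
\coeff\bigl(2(s+m)^{N+2a}s^{1-N+2b},\,s^{-1}\bigr)=2\binom{N+2a}{2k}m^{2k}\,.
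\qedhere
$$
\end{proof}

Each binomial coefficient in Equation \eqref{eq.L} vanishes at $N=0,1$. We
may thus define polynomials
$$
M_j=\frac{\calL_k(B^jY^{k-j})}{N(N-1)}\qquad(1\le j\le k)\,.
$$

\begin{lemma}
\label{lem.M}
The polynomials $M_1,\dots,M_k$ have no common zero, and $\deg M_j=2k-1-j$.
Moreover $M_k(N)>0$ for every integer $N\ge2$.
\end{lemma}

\begin{proof}
The span of the $N(N-1)M_j$ contains $\binom N{2k}$ and
$\binom{N+2k-2}{2k}$, whose greatest common divisor is $N(N-1)$. If
$\delta G(N)=G(N+2)-G(N)$, then $N(N-1)M_j=2\delta^{j-1}\binom N{2k}$. The
other claims follow from $\delta\binom Nr=2\binom N{r-1}+\binom N{r-2}$.
\end{proof}

\subsection{The wheels}

We have $f_{\om_{2j}}=\tr(\ad\xi)^{2j}$. Let
$\chi(t)=N+2\sum_{j\ge1}p_jt^{2j}/(2j)!$ be the trace of $e^{t\xi}$ on $V$. Its
trace on $\Lambda^2V$ is $\frac12(\chi(t)^2-\chi(2t))$. Hence
\begin{equation}
\label{eq.triangular}
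\tfrac12f_{\om_{2j}}=(N-2^{2j-1})p_j+\sum_{i=1}^{j-1}\binom{2j}{2i}p_ip_{j-i}\,.
\end{equation}
Put $g_j=\frac12\bar f_{\om_{2j}}$, and set
$$
T=(N-2)B,\qquad [i]=\frac{X^i-Y^i}{X-Y},\qquad
\lambda_\pm=(\sqrt X\pm\sqrt Y)^2\,.
$$
Substituting $\chi(t)=N+2\cosh(t\sqrt X)-2\cosh(t\sqrt Y)$, we find
\begin{align}
\label{eq.g1}
g_j&=NX^j-NY^j+(4Y)^j-\lambda_+^j-\lambda_-^j\\
\label{eq.g2}
&=T\,[j]-2B\sum_{i=1}^{j-1}\binom{2j}{2i}[i]\,Y^{j-i}\,.
\end{align}
In particular,
\begin{equation}
\label{eq.g3}
g_1=T,\qquad g_2=T(X+Y)-12BY,\qquad g_3=T\,[3]-30BY(X+2Y)\,.
\end{equation}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm.2}(a)]
The polynomial $W_D$ vanishes at $N=0,1$ by Proposition \ref{prop.formula},
and at $N=2$ because $\fso_2$ is abelian. So $Q_D\in\BQ[N]_{\le n-2}$.

At $N=3$ only $a=k-1$ contributes in Equation \eqref{eq.L}, and at $N=-2$
only $a=0$ does. Hence
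$$
W_D(3)=2(2k+1)\bar f_D(3;1,0),\qquad W_D(-2)=-2(2k+1)\bar f_D(-2;0,1)\,.
$$
Here $\bar f_D(3;1,0)$ is the value of $f_D$ at a Cartan element of $\fso_3$
with root value $1$ and square length $1$. Likewise $\bar f_D(-2;0,1)$ is the
value at a Cartan element of $\fsp_2$ with root value $2$ and square length
$-1$. To pass from the first to the second, we double the element and
multiply the form by $-\frac14$. Multiplying the form by $c$ multiplies $f_D$
by $c^{2k-n}$. Therefore
$\bar f_D(-2;0,1)=4^k(-4)^{n-2k}\bar f_D(3;1,0)$, which is Equation
\eqref{eq.rel}.

Now let $k=1$, so that $f_D=(N-2)Q_D\,p_1$. We may assume that $D$ is
connected, since a component with one leg gives $f_D=0$. For a simple Lie
algebra with its Killing form, $f_D$ is a multiple $c_D$ of that form. The
same holds, with the same constant, for a sum of two copies of the algebra.
The Killing form is $2(N-2)$ times ours, so
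$Q_D(N)=2^{n-1}c_D\,(N-2)^{n-2}$. The isomorphisms
$\fso_3\cong\fsp_2$, $\fso_4\cong\fso_3\oplus\fso_3$ and
$\fso_5\cong\fsp_4$ show that $Q_D\in U_{n,1}$.
\end{proof}

\section{Some lemmas about raising the order}

\begin{lemma}
\label{lem.insert}
We have $(N-2)\calQ_{n,k}\subseteq\calQ_{n+1,k}$, and
$\calQ_{e+2,1}\,\calQ_{n,k}\subseteq\calQ_{n+e,k}$ for all $e\ge0$.
\end{lemma}

\begin{proof}
Inserting $\om_2$ into an edge multiplies $f_D$ by $2(N-2)$, which gives the
first inclusion. Next let $D'$ be a diagram in $\calB_{e+2,2}$ with
$Q_{D'}\ne0$. Deleting one leg and the adjacent vertex leaves a diagram with
three legs. It is connected, since a component with one leg would force
$Q_{D'}=0$. For large $N$ its tensor is a multiple of the structure tensor of
$\fso_N$, the only invariant trilinear form up to scale. Putting the vertex
back shows that the multiple is $\pm\frac12Q_{D'}$. Substituting this diagram
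for a trivalent vertex of $D$ raises $n$ by $e$ and multiplies $Q_D$ by
$\pm\frac12Q_{D'}$.
\end{proof}

Call $(n,k)$ {\em good} if some $Q\in\calQ_{n,k}$ has $Q(2)\ne0$. By Lemma
\ref{lem.insert},
\begin{equation}
\label{eq.step}
\dim\calQ_{n,k}\ge\dim\calQ_{n-1,k},\qquad
\text{with strict inequality if $(n,k)$ is good.}
\end{equation}

\begin{lemma}
\label{lem.two}
The pair $(5,1)$ is good, and $\calQ_{n,1}=U_{n,1}$ for all $n\ge6$.
\end{lemma}

\begin{proof}
Join an arc to a circle by $m$ parallel rungs, with $m$ even. This gives a
diagram in $\calB_{m+1,2}$. Its polynomial $(N-2)Q$ is, up to sign,
$s_m=\tr\Omega^m/\dim\fso_N$, where $\Omega$ is the Casimir tensor acting on
$\fso_N\otimes\fso_N$. The summands of this module correspond to the
partitions $\emptyset$, $(1,1)$, $(2,2)$, $(1^4)$, $(2)$, $(2,1,1)$. On them
$\Omega$ acts by $4-2N$, $2-N$, $2$, $-4$, $4-N$, $0$ respectively. Inserting
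the dimensions, we get
\begin{align*}
s_m={}&\frac{2(2N-4)^m}{N(N-1)}+(N-2)^m+\frac{(N+1)(N+2)(N-3)}{6(N-1)}\,2^m\\
&+\frac{(N-2)(N-3)}{12}\,4^m+\frac{N+2}N\,(N-4)^m\,.
\end{align*}
Thus $s_m'(2)=2^m(\frac73-m)-\frac1{12}4^m$, which is negative for
$m=4,6,8$. So $(e+2,1)$ is good for $e=3,5,7$, and it is good for $e=0$
because $Q_{\om_2}=2$. By Lemma \ref{lem.insert} it is good for all $e\ge0$
other than $1,2,4$. Now \eqref{eq.step} gives
$\dim\calQ_{n,1}\ge n-4=\dim U_{n,1}$ for $n\ge6$.
\end{proof}

\begin{lemma}
\label{lem.good}
{\rm (a)} The pair $(2k,k)$ is good for every $k\ge1$.
\newline
{\rm (b)} For all sufficiently large $k$, the pair $(n,k)$ is good for every
$n\ge2k$.
\end{lemma}

\begin{proof}
Write $\bar f_D=B\sum_ac_a(N)X^aY^{k-1-a}$. Then $2c_{k-1}(2)=W_D(2)=0$. At an
even integer $i$ with $0\le i<2k$, the polynomial $\binom x{2k}$ vanishes and
has derivative $-\int_0^1z^i(1-z)^{2k-1-i}dz$. Differentiating the formula of
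Proposition \ref{prop.formula} at $N=2$ gives
\begin{equation}
\label{eq.at2}
Q_D(2)=c_{k-1}'(2)-\int_0^1\varphi_D(z)\,dz,\qquad
\varphi_D(z)=\frac{z^2}{1-z}\,(\bar f_D/B)\bigl(2;z^2,(1-z)^2\bigr)\,.
\end{equation}
Note that $\varphi_D$ is a polynomial, since $c_{k-1}(2)=0$.

(a) For $D=\om_{2k}$, Equation \eqref{eq.g2} shows that $c_{k-1}=2(N-2)$ and
that $\varphi_D\le0$ on $[0,1]$. Hence $Q_D(2)>0$.

(b) Since $(5,1)$ is good, Lemma \ref{lem.insert} and part (a) reduce the
claim to $n=2k+1$ and $n=2k+2$. Let $D_1\in\calB_{7,6}$ be obtained from two
copies of $\om_4$ by joining a leg of each. Then
$f_{D_1}=\frac1{16}(\grad f_{\om_4},\grad f_{\om_4})$, and
$(\grad p_i,\grad p_j)=4ij\,p_{i+j-1}$. At $N=2$ we obtain
$$
f_{\om_4}=12(p_1^2-p_2),\qquad f_{D_1}=144(p_1^3-2p_1p_2+p_3),\qquad
\bar f_{D_1}=144\,BY(4Y-X)\,.
$$
Let $D_2=D_1^2\in\calB_{14,12}$. Then $\varphi_{D_1}$ and $\varphi_{D_2}$ are
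non-zero.

Take $D=D_e\,\om_{2j}$ with $e\in\{1,2\}$, so that $n=2k+e$. The coefficient
$c_{k-1}=\bar f_D(N;1,0)$ has a double zero at $N=2$, because both factors
vanish there. By Equation \eqref{eq.g1},
$g_j(2;z^2,(1-z)^2)=4^j(1-z)^{2j}+O(1)$ uniformly on $[0,1]$. So Equation
\eqref{eq.at2} gives
$$
Q_D(2)=-2\cdot4^j\int_0^1\varphi_{D_e}(z)(1-z)^{2j}dz+O(1)\,.
$$
The integral is asymptotic to a non-zero multiple of a power of $j$. Hence
$Q_D(2)\ne0$ for all large $j$.
\end{proof}

\begin{lemma}
\label{lem.fixedk}
Fix $k\ge2$. Then $\calQ_{n,k}=U_{n,k}$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Let $Q_1,Q_2\in\calQ_{2k,k}$ be the quotients of $\calL_k(g_1^k)$ and
$\calL_k(g_1^{k-2}g_2)$ by $N(N-1)(N-2)$. The polynomial $Q_1=(N-2)^{k-1}M_k$
has degree $2k-2$.

We first check that the elements of $\calQ_{2k,k}$ have no common zero
$N_0\in\BC$. For $N_0=2$ this is Lemma \ref{lem.good}(a). If $N_0>2$ is an
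integer, then $Q_1(N_0)\ne0$ by Lemma \ref{lem.M}. For any other $N_0$,
Equation \eqref{eq.triangular} shows that the wheels at $N=N_0$ generate
$\BC[p_1,p_2,\dots]$. The monomials $p_1^{k-j}p_j$, for $1\le j\le k$,
specialize to forms that vanish to distinct orders at $X=Y$. These forms
therefore span all multiples of $B$ of degree $k$, and Lemma \ref{lem.M}
applies.

Let $e=n-2k$ and $\Pi=(N-3)(N-4)(N+2)(N-5)(N+4)$. By Lemma \ref{lem.two},
$\calQ_{e+2,1}$ contains $\Pi\,\BQ[N]_{\le e-5}$. For large $e$, the previous
paragraph and $\deg Q_1=2k-2$ show that the products
$\BQ[N]_{\le e-5}\,\calQ_{2k,k}$ span $\BQ[N]_{\le n-7}$. By Lemma
\ref{lem.insert}, $\calQ_{n,k}$ contains $\Pi\,\BQ[N]_{\le n-7}$, which has
dimension $n-6$. It remains to show that evaluation at $N=3,4,5,-4$ has rank
four on $\calQ_{n,k}$.

Put $\kappa=k^2+k$. By Equation \eqref{eq.L}, the values of
$\calL_k(B^{k-1}(xX+yY))$ at these four points are, up to non-zero factors
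that do not depend on $x,y$,
$$
x,\qquad(2\kappa+3)x+y,\qquad(2\kappa+9)x+3y,\qquad3x+(2\kappa+9)y\,.
$$
For $g_1^k$ we have $(x,y)=(N-2)^k(1,-1)$. For $g_1^{k-2}g_2$ we have
$(x,y)=(N-2)^{k-2}(N-2,N-14)$. So $Q_1$ is non-zero at the four points, and
$Q_2/Q_1$ takes the values
$$
1,\qquad\frac{\kappa-1}{2(\kappa+1)},\qquad\frac{\kappa}{3(\kappa+3)},\qquad
\frac{\kappa+5}{2(\kappa+3)}\,.
$$
The first two are distinct, and so are the last two. By Lemma \ref{lem.two},
some element of $\calQ_{e+2,1}$ vanishes at $5,-4$ and at neither of $3,4$,
and another does the opposite. Their products with $Q_1$ and $Q_2$ give rank
four.
\end{proof}

\section{Proof of Theorems \ref{thm.1} and \ref{thm.2}}

We deduce both theorems from Theorem \ref{thm.wheels}, whose proof occupies
the last two sections.

Choose $k_0\ge2$ so that Theorem \ref{thm.wheels} and Lemma \ref{lem.good}(b)
hold for all $k\ge k_0$. For such $k$ and every $n\ge2k$, \eqref{eq.step}
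gives
$$
\dim\calQ_{n,k}\ge(2k-2)+(n-2k)=\dim U_{n,k}\,.
$$
For each $k<k_0$, Lemmas \ref{lem.two} and \ref{lem.fixedk} leave only
finitely many values of $n$. This proves Theorem \ref{thm.2}(b).

For $n\ge6$, Equation \eqref{eq.sum} and Theorem \ref{thm.2} give
$$
\dim\calK_n\le(n-4)+\left(\left\lfloor\frac n2\right\rfloor-1\right)(n-2)
=(n-2)\left\lfloor\frac n2\right\rfloor-2\,,
$$
with equality for large $n$. This proves Theorem \ref{thm.1}.
\qed

\section{The algebra generated by the wheels}

From now on we work over $\BC$. Let $S=\BC[T,X,Y]$, graded by total degree,
be the homogeneous coordinate ring of $\BP^2$. We regard $S$ as a subring of
$\BC[N,X,Y]$ through $T=(N-2)B$, so that $N=2+T/B$ is a rational function on
$\BP^2$. By Equation \eqref{eq.g2}, $g_j\in S_j$. Let $A\subset S$ be the
graded subalgebra generated by the $g_j$. Three points play a special role:
$$
O_1:\ T=B=0,\qquad O_2:\ T=Y=0,\qquad O_3:\ X=Y=0\,.
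$$

\subsection{The map defined by the wheels}

By Equations \eqref{eq.g2} and \eqref{eq.g3}, every $g_j$ vanishes at $O_1$
and $O_2$, and $g_1,g_2$ have no other common zero. For $j\ge2$, the linear
parts of $g_j$ at $O_1$ (where $Y=1$) and at $O_2$ (where $X=1$) are
\begin{equation}
\label{eq.tangent}
j\bigl(T-(2^{2j-1}-2)B\bigr)\qquad\text{and}\qquad T-2\binom{2j}2Y\,.
\end{equation}
So at each of these points the curves $g_j=0$ have distinct tangents.

\begin{lemma}
\label{lem.embed}
There are $m\ge2$ and a finite set $\Sigma_0\subset\BP^2$ with the following
property. If $v\in\BC^3\setminus\{0\}$ does not lie over $\Sigma_0$, then
$g=(g_1,\dots,g_m):\BC^3\to\BC^m$ is an immersion at $v$, and
$g^{-1}(g(v))=\{v\}$.
\end{lemma}

\begin{proof}
By the Hilbert basis theorem we may use all the $g_j$ at once. The points of
$\BP^2$ where either condition fails form a constructible set, so it is
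enough to show that this set is countable.

{\bf Immersion.}
Outside finitely many lines through $O_3$, the five numbers
$X,Y,4Y,\lambda_\pm$ are distinct and non-zero, and $N,X,Y$ are local
coordinates. The sequences $\lambda^j$ and $j\lambda^j$, as $\lambda$ runs
over the five numbers, are linearly independent. By Equation \eqref{eq.g1}, a
tangent vector killed by all $dg_j$ is killed by $dN$, $dY$ and
$d(\lambda_++\lambda_-)=2dX+2dY$. So it is zero.

Next, by Equation \eqref{eq.g3}, the Jacobian of $(g_1,g_2,g_3)$ with respect
to $(T,X,Y)$ is $-BT^2$ plus terms of lower degree in $T$. On $B=0$ it equals
$108\,TY^2$. It therefore has finitely many zeros on each line through $O_3$.

{\bf Injectivity.}
Suppose that $g_j(v)=g_j(v')$ for all $j$, and that $v$ does not lie over
$O_1$ or $O_2$. Primes refer to $v'$. If $B=0$, then $g_j=jTY^{j-1}$ with
$T\ne0$. This is not a linear combination of sequences $\lambda^j$, $j\ge1$.
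So $B'=0$ as well, and $g_1,g_2$ show that $v=v'$. We may thus assume that
$B,B'\ne0$. By Equation \eqref{eq.g1}, the formal sum
$$
N\langle X\rangle-N\langle Y\rangle+\langle4Y\rangle
-\langle\lambda_+\rangle-\langle\lambda_-\rangle
$$
of points of $\BC^*$, with $\langle0\rangle=0$, is the same for $v$ and $v'$.

{\bf Case 1:} $N\notin\BZ$. The points with a non-integral coefficient show
that $\{X,Y\}=\{X',Y'\}$. Also $T=T'$. Suppose that $(X',Y')=(Y,X)$. Then
$g_2(v)=g_2(v')$ forces $X=-Y$, and $g_3(v)=g_3(v')$ forces $Y=0$. This
contradicts $B\ne0$, so $v=v'$.

{\bf Case 2:} $Y\ne0$ and $X/Y$ is transcendental. The five numbers are
distinct and non-zero. The ratio of any two is transcendental, except for the
pair $Y,4Y$. In particular $\lambda_+/\lambda_-$ is transcendental, so $v'$
also falls under Case 2. If $N\ne0$, the support has five points. It
determines $Y$, and then $X$, because the sum of its points is $3X+7Y$. If
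$N=0$, the support has three points. The one with coefficient $+1$ is $4Y$,
and the other two have sum $2X+2Y$. Since $T=T'$, we get $v=v'$ in both
cases.

Only countably many points of $\BP^2$ remain.
\end{proof}

\subsection{A large subspace of $A_k$}

\begin{proposition}
\label{prop.conductor}
There are a finite set $\Sigma\subset\BP^2\setminus\{O_1,O_2\}$ and an integer
$M$ such that the following holds for all large $k$. If $G\in S_k$ vanishes
to order at least $k/3$ at $O_1$ and $O_2$, and to order at least $M$ at each
point of $\Sigma$, then $G\in A_k$.
\end{proposition}

\begin{proof}
Take $m$ and $\Sigma_0$ from Lemma \ref{lem.embed}. Choose an even $i>0$ such
that the monomials of weighted degree $d=(m+2)i$ embed the weighted
projective space $\BP(1,2,\dots,m)$. Let $Z$ be the blow-up of $\BP^2$ at
$O_1$ and $O_2$. Let $E$ be the sum of the two exceptional curves and $H$ the
class of a line. The line bundle $L=\calO(dH-iE)$ is ample, since $d>2i$.

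Consider the following sections of $L$, all of which lie in $A_d$.
\begin{itemize}
\item
The monomials of degree $d$ in $g_1,\dots,g_m$. Each has more than $i$
factors, so their common zero set on $Z$ is exactly $E$.
\item
The forms $g_{m+2}^i$ and $(g_{m+1}g_{m+3})^{i/2}$. By \eqref{eq.tangent},
they have no common zero on $E$.
\end{itemize}
They define a morphism $\Phi$ from $Z$ onto a projective variety $Z'$, and
$\Phi$ is finite because $L$ is ample.

Let $P\notin E\cup\Sigma_0$ be represented by $v\in\BC^3$. Since
$g^{-1}(g(v))=\{v\}$, the point $g(v)$ has trivial stabilizer for the weighted
action of $\BC^*$. So Lemma \ref{lem.embed} shows that $d\Phi$ is injective at
$P$, and that $P$ is the only point in its fiber. Hence
$\calO_{Z',\Phi(P)}=\calO_{Z,P}$ \cite[Lem.~II.7.4]{Ha}. The conductor
$\calC$, that is, the annihilator of $\Phi_*\calO_Z/\calO_{Z'}$, is thus an
ideal sheaf on both $Z$ and $Z'$ whose zero set on $Z$ lies in
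$E\cup\Sigma_0$. For large $\nu$, every section of $\calO_{Z'}(\nu)$ is a form
of degree $\nu$ in the chosen sections. Therefore
$$
H^0(Z,\calC\otimes L^\nu)\subseteq A_{\nu d}\,.
$$

Write $k=\nu d+r$ with $2\le r\le d+1$. The forms $g_1^r=T^r$ and $g_r$ are
coprime. So the ideal sheaf $\calC_r=(g_1^r,g_r)\,\calC$ vanishes only on $E$
and at finitely many other points. By Serre's vanishing theorem, for large
$\nu$,
$$
H^0\bigl(Z,\calC_r\otimes L^\nu(rH)\bigr)
=g_1^r\,H^0(Z,\calC\otimes L^\nu)+g_r\,H^0(Z,\calC\otimes L^\nu)
\subseteq A_k\,.
$$
Choose $\Sigma$ and $M$ so that each of the finitely many $\calC_r$ contains
the $M$-th power of the ideal sheaf of $E\cup\Sigma$. The left hand side then
contains every form of order at least $\nu i+M$ at $O_1,O_2$ and at least $M$
on $\Sigma$. Finally, $\nu i+M\le k/4+M\le k/3$ for large $k$.
\end{proof}

\section{Proof of Theorem \ref{thm.wheels}}

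Let $\fm=(T,B)\subset S$ be the ideal of $O_1$. The space $\fm_k$ contains
$A_k$ and has the basis
$$
T^iB^{j-i}Y^{k-j}=(N-2)^iB^jY^{k-j},\qquad 0\le i\le j,\quad1\le j\le k\,.
$$
So $\calL_k$ is defined on $\fm_k$. By Proposition \ref{prop.formula} and
Theorem \ref{thm.2}(a), it suffices to prove that
$\dim\calL_k(A_k)\ge2k-2$ for large $k$.

\subsection{A differential operator}

Define a $\BC[N]$-linear operator $\calE$ on forms of degree $k-2$ in $X,Y$
by
\begin{equation}
\label{eq.E1}
\calE(X^aY^b)=BX^aY^b\bigl((N+2a+2)(N+2a+1)\,Y-(N-2b-2)(N-2b-3)\,X\bigr)\,.
\end{equation}
It is a differential operator of order two, as one sees on replacing $a$ and
$b$ by $X\partial_X$ and $Y\partial_Y$. Put $q(x)=(x+2)(x+1)$. The identity
$q(x)\binom x{2k}=q(x-2k)\binom{x+2}{2k}$, at $x=N+2a$, says that
\begin{equation}
\label{eq.LE}
\calL_k\circ\calE=0\,.
\end{equation}

When $Y=1$ we have $\calE=B\bigl(q(\tau)-Xq(\tau-2k)\bigr)$, where
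$\tau=N+2X\partial_X$. Since $\tau B^j=(N+2j)B^j+2jB^{j-1}$, a monomial
$G=T^iB^{j-i}Y^{k-2-j}$ satisfies
\begin{equation}
\label{eq.E2}
\calE(G)=G\cdot\bigl(\alpha_jY^2+\beta_jBY+\gamma_jB^2\bigr)\,,
\end{equation}
where
\begin{align*}
\alpha_j&=4j(2k+1-j),\\
\beta_j&=4(k-j)N-8j^2+(16k-2)j+6k-4k^2,\\
\gamma_j&=-q(N+2j-2k)\,.
\end{align*}
Since $NB=T+2B$, the second factor in Equation \eqref{eq.E2} lies in $S_2$.
It is congruent to $\alpha_jY^2$ modulo $(T,B)$, and to $-T^2$ modulo $(B,Y)$.
As $\alpha_0=0$, we see that $\calE$ maps $S_{k-2}$ to $\fm_k$.

\begin{lemma}
\label{lem.onto}
For $k\ge2$ we have $\dim\calL_k(\fm_k)\ge2k$.
\end{lemma}

\begin{proof}
For $1\le j\le k-2$, Equations \eqref{eq.LE} and \eqref{eq.E2} give
$\alpha_jM_j+\beta_jM_{j+1}+\gamma_jM_{j+2}=0$, with $\alpha_j$ a non-zero
constant. By Lemma \ref{lem.M}, $M_k$ and $M_{k-1}$ are therefore coprime.
Their degrees are $k-1$ and $k$, so
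$M_k\,\BC[N]_{\le k}+M_{k-1}\,\BC[N]_{\le k-1}$ has dimension $2k$. Its
product with $N(N-1)$ lies in $\calL_k(\fm_k)$.
\end{proof}

\subsection{The local solutions}

A {\em local functional} at $P\in\BP^2$ is a linear form on the local ring at
$P$ that vanishes on a power of the maximal ideal. We apply it to forms by
setting a coordinate that is non-zero at $P$ equal to $1$.

For an integer $\ell\ge2$, let $P_\ell$ be the point with $(N;X,Y)=(\ell;1,0)$.
For an integer $\ell\le-1$, let $P_\ell$ be the point with
$(N;X,Y)=(\ell;0,1)$. Thus $P_2=O_2$. Let $\epsilon_\ell(G)$ be the value of
$\calL_k(G)$ at $N=\ell$. By Equation \eqref{eq.L},
\begin{equation}
\label{eq.eps}
\tfrac12\epsilon_\ell(G)=
\begin{cases}
\coeff\bigl((1+w)^\ell\,(G/B)(\ell;(1+w)^2,w^2),\ w^{\ell-2}\bigr)
&\text{if $\ell\ge2$},\\[2pt]
\coeff\bigl((1+w)^{1-\ell}\,(G/B)(\ell;w^2,(1+w)^2),\ w^{-1-\ell}\bigr)
&\text{if $\ell\le-1$}.
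\end{cases}
\end{equation}
So $\epsilon_\ell$ is a non-zero local functional at $P_\ell$, which kills
everything that vanishes there to order $|\ell|$. For $k\ge|\ell|+3$, forms of
degree $k-2$ realize all jets on which $\epsilon_\ell\circ\calE$ depends.
Equation \eqref{eq.LE} then shows that $\epsilon_\ell\circ\calE=0$ on the local
ring.

\begin{lemma}
\label{lem.local}
Let $\phi$ be a local functional at $P$ that vanishes on the $(k-2)$-th power
of the maximal ideal, and suppose that $\phi\circ\calE=0$.
\newline
{\rm (a)} If $P=P_\ell$ and $k\ge|\ell|+3$, then $\phi$ is a multiple of
$\epsilon_\ell$.
\newline
{\rm (b)} If $P$ is none of the $P_\ell$, then $\phi$ vanishes on $\fm_k$.
\end{lemma}

\begin{proof}
There are five cases. In each of them the description of $\calE$ also shows
that it lowers the order of vanishing at $P$ by at most two.

{\bf Case 1:} $P=O_1$. The monomial $G$ of Equation \eqref{eq.E2} has order
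$j$ at $P$. When $Y=1$, we have $\calE(G)=\alpha_jG$ up to terms of higher
order, and $\alpha_j\ne0$ for $1\le j\le k-2$. By descending induction on $j$,
$\phi$ vanishes on the maximal ideal, and hence on $\fm_k$.

{\bf Case 2:} $P=O_3$. When $T=1$, we have $\calE(G)=-G$ up to terms of higher
order in $B,Y$. The same induction gives $\phi=0$.

{\bf Case 3:} $XY\ne0$ at $P$, and $P\ne O_1$. Set $Y=1$ and use the
coordinates $T,B$. The integer $j$ is the eigenvalue on $G$ of the vector
field $\theta=T\partial_T+B\partial_B$. The coefficients of $j^2$ in
$\alpha_j,\beta_j,\gamma_j$ are $-4,-8,-4$. So $\calE$ has polynomial
coefficients and principal part $-4X^2\theta^2$, which is non-zero at $P$. A
non-zero $\phi$ is a differential operator with constant coefficients followed
by evaluation at $P$. Principal symbols multiply, so $\phi\circ\calE$ would
be non-zero. Hence $\phi=0$.

{\bf Case 4:} $Y=0$ and $X\ne0$ at $P$. Set $X=1$ and use the coordinates
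$N,Y$, in which $B$ is a unit. For a polynomial $c(N)$, put
$\phi_b(c)=\phi(cBY^b)$. Then $\phi_b$ depends only on a finite jet of $c$ at
$N(P)$, and $\phi_b=0$ for large $b$. By Equation \eqref{eq.E1}, $\phi_{b+1}$
determines $\phi_b$ on the multiples of $(N-2b-2)(N-2b-3)$. If $N(P)$ is not an
integer $\ge2$, none of these factors vanishes at $P$, and $\phi=0$. Otherwise
the factor vanishes for exactly one $b$, and to first order. The solutions
then form a space of dimension at most one, which contains
$\epsilon_{N(P)}$.

{\bf Case 5:} $X=0$ and $Y\ne0$ at $P$. The substitution
$(N,X,Y)\mapsto(1-N,Y,X)$ preserves $\calE$ and reduces this to Case 4.
\end{proof}

\subsection{Independence of the evaluations}

\begin{lemma}
\label{lem.indep}
Let $J$ be a finite subset of $\BZ\setminus\{-2,0,1,2\}$. For all large $k$,
the functionals $\epsilon_\ell$, $\ell\in J$, are linearly independent on
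$A_k$.
\end{lemma}

\begin{proof}
By Equation \eqref{eq.g1}, $g_1$ does not vanish at $P_\ell$, and the value of
$g_j/g_1^j$ there is
$$
(\ell-2)^{1-j}\quad\text{if $\ell\ge3$},\qquad
\frac{4^j-(\ell+2)}{(2-\ell)^j}\quad\text{if $\ell\le-1$}\,.
$$
These sequences in $j$ are distinct for distinct $\ell\in J$. So for
$\ell'\ne\ell$ in $J$, some form $g_j-cg_1^j$ vanishes at $P_{\ell'}$ and not at
$P_\ell$. Multiplying $g_1$ by powers of such forms, we obtain a homogeneous
$G_\ell\in A$, independent of $k$, that is non-zero at $P_\ell$ and vanishes to
order at least $|\ell'|$ at every other $P_{\ell'}$ with $\ell'\in J$.

Let $j=k-\deg G_\ell$. Then $G_\ell T^j\in A_k$ is killed by $\epsilon_{\ell'}$
for $\ell'\ne\ell$. In Equation \eqref{eq.eps} the factor $T^j$ becomes
$\pm(\ell-2)^j(1+2w)^j$. Hence $\epsilon_\ell(G_\ell T^j)$ is $\pm(\ell-2)^j$ times
a polynomial in $j$, whose leading coefficient is a non-zero multiple of the
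value of $G_\ell$ at $P_\ell$. It is therefore non-zero for large $k$.
\end{proof}

\subsection{End of the proof}

Take $\Sigma$ and $M$ from Proposition \ref{prop.conductor}, and let
$\Sigma'=\Sigma\cup\{O_1,O_2\}$. Put $\mu_P=\lceil k/3\rceil$ for $P=O_1,O_2$
and $\mu_P=M$ for $P\in\Sigma$. For large $k$ we have
$\sum_P(\mu_P+2)\le k-2$. So forms of degree $k-2$, or of degree $k$, realize
arbitrary Taylor expansions modulo order $\mu_P+2$ at all $P\in\Sigma'$
simultaneously.

Let $\phi$ be a linear form on $\fm_k$ that vanishes on $A_k$ and on the
kernel of $\calL_k$. The dimension of the space of such $\phi$ is the
codimension of $\calL_k(A_k)$ in $\calL_k(\fm_k)$. Extend $\phi$ to $S_k$. By
Proposition \ref{prop.conductor},
$$
\phi=\sum_{P\in\Sigma'}\phi_P\,,
$$
where $\phi_P$ is a local functional at $P$ that kills everything of order at
least $\mu_P$. By Equation \eqref{eq.LE}, $\sum_P\phi_P\circ\calE$ vanishes on
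$S_{k-2}$. The summand at $P$ depends only on the Taylor expansion at $P$
modulo order $\mu_P+2$. Since these expansions are independent,
$\phi_P\circ\calE=0$ for each $P$.

By Lemma \ref{lem.local}, on $\fm_k$ the form $\phi$ is a linear combination of
the $\epsilon_\ell$ with $P_\ell\in\Sigma'$. This finite set of integers $\ell$
does not depend on $k$. Since $\phi$ vanishes on $A_k$, Lemma \ref{lem.indep}
shows that, for large $k$, it is determined by the coefficients of
$\epsilon_2$ and $\epsilon_{-2}$. So $\calL_k(A_k)$ has codimension at most two
in $\calL_k(\fm_k)$. Lemma \ref{lem.onto} now gives
$\dim\calL_k(A_k)\ge2k-2$, and Theorem \ref{thm.wheels} follows.
\qed

\end{document}
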